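# The Dirac spectrum near zero on aspherical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much spectrum near zero the Dirac operator must have on the universal covering of a closed aspherical manifold. In every dimension $n\ge 3$ there are such manifolds whose spectral density is exponentially small, and no metric on them does better than exponential. In the other direction, we prove a polynomial lower bound, valid for all metrics, from the growth of a single two-dimensional cohomology class. It follows that a closed aspherical 3-manifold has a metric with infinite Novikov–Shubin invariant of the Dirac operator if and only if it is a Sol manifold.

## §0. Introduction

Novikov and Shubin [NS] found that the decay at zero of the spectral measure of the Laplacian on an infinite covering carries topological information. Gromov and Shubin [GS] proved its homotopy invariance. Farber [Fa] refined this for self-adjoint operators: the spectrum near zero defines a Hermitian form on a torsion object, with a positive and a negative part. He proposed applying the refinement to the Dirac operator.

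The Dirac spectrum depends on the metric, so the topological question is how small these two parts can be made. By the work of Gromov and Lawson [GL], zero lies in the spectrum whenever the universal covering is hypereuclidean. The zero-in-the-spectrum conjecture predicts the same for every closed aspherical manifold; see [L]. Its Hodge version fails without asphericity [FW]. The injectivity of reduced assembly, from which it is usually deduced, has been disproved for general groups [OA].

In the familiar examples there is polynomially much spectrum. The spectral density $N(\lambda)$ of $[-\lambda,\lambda]$ has order $\lambda^n$ in Euclidean space and order $\lambda$ in hyperbolic space. We show that this is not a general law, and we find exactly when it fails in dimension three.

**Theorem A.** *Let $A\in SL_d(\mathbf Z)$ be diagonalizable over $\mathbf C$, with an eigenvalue of modulus different from $1$. Let $M_A$ be the mapping torus of $A$ on $T^d$.*

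1. *For a locally homogeneous metric on $M_A$, $N(\lambda)\le Ce^{-c/\lambda}$ for $0<\lambda\le1$.*
2. *For every metric on $M_A$, $N(\lambda)\ge c'e^{-C'/\lambda}$ for $0<\lambda\le 1$.*

Such matrices exist for all $d\ge2$. The covering is hypereuclidean and zero is in the spectrum, but the spectral density vanishes to infinite order there.

**Theorem B.** *Let $M$ be a closed spin manifold of odd dimension, with a closed 1-form $\phi$ and a closed 2-form $\omega$ such that*
$$\int_M\hat A(M)\wedge\phi\wedge\omega\neq0.$$
*Suppose that $\omega$ lifts to $d\beta$ on $\tilde M$, where $|\beta(x)|\le C(1+\operatorname{dist}(x,x_0))^q$. Then for every metric and every $\varepsilon>0$ there is $c>0$ such that*
$$N([a-\lambda,a+\lambda])\ge c\,\lambda^{2q+4+\varepsilon}$$
*for all $|a|\le1$ and all small $\lambda>0$.*

No further hypothesis, such as exactness or rapid decay, is placed on the fundamental group.

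**Theorem C.** *Let $M$ be a closed orientable aspherical 3-manifold.*

1. *If $M$ is a Sol manifold, its Sol metrics satisfy $N(\lambda)\le Ce^{-c/\lambda}$.*
2. *Otherwise, for every metric, the positive and negative parts of the spectrum near zero both have Novikov–Shubin invariant at most $10$.*

Three observations give the proofs:

- *In the examples of Theorem A, the momentum along the fibre stays in one orthant. This yields a constant matrix whose anticommutator with the Dirac operator is positive.*
- *A magnetic field of strength $\theta$ forces spectrum near any given energy, in an amount proportional to $\theta$.*
- *Switching the field off changes that amount, up to a constant factor, by an error of order $\theta^2$. The constant in the error is controlled by the growth of $\beta$.*

Several ingredients are not mine. Bounding Dirac eigenvalues by twisting is due to Vafa and Witten [VW]. Gromov developed it for coverings in [G2], and §3 is a version of that method. Twisting by a small magnetic field is Gromov's device from [G1]. Separation of variables on these solvmanifolds appears in [ADS]. Exponential thinness for the scalar Laplacian on polycyclic groups goes back to Varopoulos [V]. The Hodge invariants of 3-manifolds were studied by Lott and Lück [LL]. I have not found Theorems A(1), B or C in the literature.

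These results fall short of the main open problem. They do not decide the zero-in-the-spectrum conjecture for closed aspherical manifolds, for either the Dirac operator or the Hodge Laplacian. They show that its Dirac version has no polynomial strengthening, and they settle the question of polynomial bounds in dimension three. The exponents $2q+4$ and $10$ are not claimed to be optimal.

**Contents**

§1. Spectral densities.
§2. Exponentially thin spectrum.
§3. An exponential lower bound.
§4. A polynomial lower bound.
§5. Three-manifolds.

## §1. Spectral densities

In this section we fix notation. We then reduce upper bounds on spectral densities to estimates on finitely many test spinors.

**1.1. Definitions.** Let $M$ be a closed Riemannian spin manifold with fundamental group $\pi$. Let $D$ be the Dirac operator of $\tilde M$, and let $F\subset\tilde M$ be a relatively compact measurable fundamental domain. For a bounded Borel set $I\subset\mathbf R$ put
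$$N(I)=\operatorname{Tr}\big(1_F\,1_I(D)\,1_F\big).$$
This is finite by ellipticity. We write
$$N(\lambda)=N([-\lambda,\lambda]),\qquad N_+(\lambda)=N((0,\lambda]),\qquad N_-(\lambda)=N([-\lambda,0)).$$
The functions $N_\pm$ measure the positive and negative parts of the torsion form that [Fa] attaches to the spectrum near zero. Their *Novikov–Shubin invariants* are
$$\alpha_\pm=\liminf_{\lambda\to0}\frac{\log N_\pm(\lambda)}{\log\lambda}.$$

Suppose that a set $S\subset\tilde M$ meets $n(S)$ translates of $F$. The operator norm is at most the Hilbert–Schmidt norm, so
$$\|1_S\,1_I(D)\|^2\le n(S)\,N(I).\tag{1-1}$$
In particular, $\|1_I(D)u\|^2\le N(I)$ for every unit spinor $u$ supported in $F$.

**1.2. Magnetic operators.** Let $\beta$ be a real 1-form on $\tilde M$ such that $d\beta$ is $\pi$-invariant. Let $D_\theta$ be the Dirac operator twisted by the connection $d+i\theta\beta$ on the trivial line bundle. It is essentially self-adjoint and has unit propagation speed. Pointwise, $|(D_\theta-D)\psi|\le|\theta|\,|\beta|\,|\psi|$.

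For $\gamma\in\pi$ the form $\gamma^*\beta-\beta$ is exact. So each deck transformation, followed by a gauge transformation, commutes with $D_\theta$. We call these unitaries *magnetic translations*. The formula of 1.1, with $D_\theta$ in place of $D$, defines $N_\theta(I)$. Its value does not change if $F$ is replaced by a translate.

**1.3. Lemma.** *There are unit spinors $u_1,\dots,u_m$, supported in $F$, such that*
$$N_\theta(I)\le2\sum_{j=1}^m\|1_I(D_\theta)u_j\|^2$$
*for all $|\theta|\le1$ and all Borel sets $I\subset[-2,2]$.*

*Proof.* Let $F'$ be a relatively compact open neighbourhood of the closure of $F$. Put $k=n(F')$ and $b=\sup_{F'}|\beta|$. By the interior elliptic estimate and Rellich's theorem, for each $\eta>0$ there is a finite orthonormal family $u_j\in L^2(F)$ with
$$\|\psi\|_F^2\le\sum_j|\langle\psi,u_j\rangle|^2+\eta\big(\|\psi\|_{F'}^2+\|D\psi\|_{F'}^2\big)$$
for all $\psi\in H^1_{\rm loc}$.

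Sum this over an orthonormal basis $(\psi_l)$ of the range of $1_I(D_\theta)$. The left sides add up to $N_\theta(I)$. By invariance under magnetic translations,
$$\sum_l\|\psi_l\|_{F'}^2\le kN_\theta(I),\qquad \sum_l\|D_\theta\psi_l\|_{F'}^2\le4kN_\theta(I).$$
On $F'$ we have $|D\psi|^2\le2|D_\theta\psi|^2+2b^2|\psi|^2$. Hence
$$N_\theta(I)\le\sum_j\|1_I(D_\theta)u_j\|^2+\eta k(9+2b^2)N_\theta(I).$$
Choose $\eta$ so that the last coefficient is $1/2$. $\square$

## §2. Exponentially thin spectrum

In this section we prove Theorem A(1). The main step is the spectral gap of Proposition 2.3.

**2.1. The spaces $S_a$.** Let $a=(a_1,\dots,a_d)\in\mathbf R^d$ be nonzero, with $\sum a_j=0$. Number the coordinates so that $a_1>0>a_2$. Let $S_a$ be $\mathbf R\times\mathbf R^d$ with the homogeneous metric
$$dt^2+\sum_j e^{-2a_jt}dx_j^2.$$
Its volume form is $dt\,dx$. For $a=(1,-1)$ this is the space Sol.

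Let $A$ be as in Theorem A. In suitable real coordinates $A=\operatorname{diag}(e^{a_j})\,O$, where $O$ is orthogonal and commutes with the diagonal factor. The map $(t,x)\mapsto(t+1,Ax)$ and all translations in $x$ are isometries of $S_a$. Thus $M_A$ is a compact quotient of $S_a$. Its tangent bundle is pulled back from an oriented bundle on the circle, so $M_A$ is spin.

**2.2. Separation of variables.** Use the orthonormal frame $e_0=\partial_t$, $e_j=e^{a_jt}\partial_{x_j}$. The only nonzero covariant derivatives are
$$\nabla_{e_j}e_j=a_je_0,\qquad \nabla_{e_j}e_0=-a_je_j\qquad(1\le j\le d).$$
The spin connection therefore contributes to $D$ a multiple of $\sum a_j$, which is zero. Choose Hermitian matrices with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. Then
$$D=-i\gamma_0\partial_t-i\sum_{j=1}^d e^{a_jt}\gamma_j\partial_{x_j}.$$
Fourier transform in $x$ turns $D$ into the direct integral, over $\xi\in\mathbf R^d$, of the operators
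$$D_\xi=-i\gamma_0\frac d{dt}+W(t),\qquad W(t)=\sum_{j=1}^d\xi_je^{a_jt}\gamma_j.$$
Each is essentially self-adjoint on compactly supported smooth spinors on $\mathbf R$.

Discard the null set where some $\xi_j$ vanishes. Put
$$V(t)=\sum_j|\xi_j|e^{a_jt},$$
and let $L(\xi)$ be the length of the set $\{t:V(t)\le1\}$.

**2.3. Proposition.** *For every $\psi$ in the domain of $D_\xi$,*
$$\|D_\xi\psi\|\ge\frac{\|\psi\|}{(1+\sqrt d)(1+L(\xi))}.$$

*Proof.* We may assume that $\psi$ is smooth and compactly supported, with $\|\psi\|=1$. Put $E=\|D_\xi\psi\|$.

The constant Hermitian matrix $\Gamma=\sum_j\operatorname{sign}(\xi_j)\gamma_j$ has norm $\sqrt d$ and anticommutes with $\gamma_0$. It satisfies
$$\Gamma D_\xi+D_\xi\Gamma=2V.$$
Consequently
$$\int V|\psi|^2\,dt=\operatorname{Re}\langle D_\xi\psi,\Gamma\psi\rangle\le\sqrt d\,E.\tag{2-1}$$

Next, $\psi'=i\gamma_0(D_\xi\psi-W\psi)$ and $\|W(t)\|\le V(t)$. This gives
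$$\big|(|\psi|^2)'\big|\le2|D_\xi\psi|\,|\psi|+2V|\psi|^2.$$
Since $\psi$ has compact support, (2-1) yields
$$\sup|\psi|^2\le\frac12\int\big|(|\psi|^2)'\big|\,dt\le(1+\sqrt d)E.\tag{2-2}$$

Finally, split the line according to whether $V\le1$. By (2-1) and (2-2),
$$1\le L(\xi)\sup|\psi|^2+\int V|\psi|^2\,dt\le(1+\sqrt d)(1+L(\xi))E.\qquad\square$$

**2.4. Theorem.** *For every closed spin manifold with universal covering $S_a$, there are $c,C>0$ such that $N(\lambda)\le Ce^{-c/\lambda}$ for $0<\lambda\le1$. In particular $D$ has no $L^2$ kernel, and $\alpha_+=\alpha_-=\infty$.*

*Proof.* If $V(t)\le1$, then $|\xi_1|e^{a_1t}\le1$ and $|\xi_2|e^{a_2t}\le1$. So whenever $L(\xi)>0$,
$$L(\xi)\le\frac1{a_1}\log\frac1{|\xi_1|}+\frac1{|a_2|}\log\frac1{|\xi_2|}.$$
By Proposition 2.3 there is therefore $c>0$ with the following property for small $\lambda$. The operator $D_\xi$ has no spectrum in $[-\lambda,\lambda]$ unless $\xi$ belongs to
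$$\Omega_\lambda=\{\xi:\ \min(|\xi_1|,|\xi_2|)\le e^{-c/\lambda}\}.$$
Thus $1_{[-\lambda,\lambda]}(D)$ is dominated by the Fourier multiplier $1_{\Omega_\lambda}(\xi)$.

Let $u$ be a compactly supported $L^2$ spinor. Take its Fourier transform in $x_1$ alone and apply the Cauchy–Schwarz inequality in that variable. This shows that
$$\|1_{\{|\xi_1|\le s\}}\hat u\|^2\le C_u\,s\qquad(s>0).$$
The same holds for $\xi_2$. Hence $\|1_{[-\lambda,\lambda]}(D)u\|^2\le C_u'e^{-c/\lambda}$.

Apply this to the spinors of Lemma 1.3, with $\theta=0$. Enlarging $C$ covers the remaining values $\lambda\le1$. $\square$

Together with 2.1, this proves Theorem A(1).

## §3. An exponential lower bound

In this section we show that no choice of metric improves the order of decay in Theorem 2.4. We use the index theorem for Callias-type operators.

**3.1. Callias-type operators.** Let $X$ be a complete spin manifold of odd dimension. Let $\Phi$ be a bounded smooth Hermitian endomorphism of a Hermitian bundle with connection. Suppose that $[D,\Phi]$ is bounded, and that $\Phi^2-\|[D,\Phi]\|$ is uniformly positive outside a compact domain with smooth boundary $\Sigma$.

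Anghel's theorem [An] states that $D+i\Phi$ is Fredholm. Up to sign, its index is that of the Dirac operator of $\Sigma$, twisted by the positive eigenbundle of $\Phi$.

**3.2. Proposition.** *Let $M$ be a closed spin manifold of odd dimension $n\ge3$. Let $f:\tilde M\to\mathbf R^n$ be a smooth proper map of nonzero degree, with bounded differential. Then there is $C>0$ such that, for all $a\in\mathbf R$ and $\lambda>0$,*
$$N([a-\lambda,a+\lambda])\ge\frac1{4\,n(S)},\qquad S=\{|f|\le C/\lambda\}.$$

*Proof.* Let $\sigma_1,\dots,\sigma_n$ be Hermitian generators of an irreducible complex Clifford module. Put $\nu(y)=y/\sqrt{1+|y|^2}$ and
$$\Phi=\lambda\sum_j\nu_j(\delta\lambda f)\,\sigma_j.$$
For small $\delta>0$, independent of $\lambda$, we have $\|[D,\Phi]\|\le\lambda^2/100$. Outside $S=\{|f|\le1/(\delta\lambda)\}$ we have $\Phi^2\ge\lambda^2/2$.

The operators $B_\pm=D-a\pm i\Phi$ satisfy
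$$\|B_\pm\psi\|^2\ge\|(D-a)\psi\|^2+\|\Phi\psi\|^2-\frac{\lambda^2}{100}\|\psi\|^2.\tag{3-1}$$
So they are Fredholm for all $a$, and their indices do not depend on $a$.

Apply 3.1 at $a=0$, with $\Sigma$ a regular level set of $|f|$ outside $S$. The positive eigenbundle of $\Phi$ is pulled back from the Bott bundle on $S^{n-1}$. Since $\Sigma$ bounds, its $\hat A$-genus is zero. The index is therefore $\pm\deg f\ne0$.

It follows that some unit spinor $\psi$ is killed by $B_+$ or by $B_-$. Let $P=1_{[a-\lambda,a+\lambda]}(D)$. By (3-1),
$$\|(1-P)\psi\|\le\tfrac1{10},\qquad\|(1-1_S)\psi\|\le\tfrac15.$$
Thus $\|1_SP\|\ge1/2$, and (1-1) finishes the proof. $\square$

**3.3. Proof of Theorem A(2).** On $S_a$ put $v_j=x_je^{-a_jt}$ and
$$f=(t,\operatorname{arsinh}v_1,\dots,\operatorname{arsinh}v_d).$$
This is a diffeomorphism onto $\mathbf R^{d+1}$. Since $|dv_j|^2=1+a_j^2v_j^2$, its differential is bounded. This remains true for the lift of any other metric on $M_A$.

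The volume form of $S_a$ is $dt\,dv$. So the preimage under $f$ of $[-R,R]^{d+1}$ has volume $2R(2\sinh R)^d$. Every translate of $F$ that meets $\{|f|\le R\}$ lies in $\{|f|\le R+C_0\}$, for a fixed $C_0$. Hence
$$n(\{|f|\le R\})\le C_1e^{C_1R}.$$
If $d+1$ is odd, Proposition 3.2 gives the result.

If $d+1$ is even, apply the same argument to $M_A\times S^1$, adding the coordinate of $\mathbf R$ to $f$. After Fourier transform in that coordinate, the square of the Dirac operator is a sum of copies of $D^2+k^2$. So $N_{M_A\times S^1}(\lambda)\le C\lambda N_{M_A}(\lambda)$, and the result follows in this case too. $\square$

## §4. A polynomial lower bound

Proposition 3.2 gives only an exponential bound whenever balls grow exponentially. To prove Theorem B we use instead an index theorem that counts solutions per unit volume.

Throughout this section $M,\phi,\omega,\beta$ are as in Theorem B, and $D_\theta$ is defined by this $\beta$. The hypotheses do not depend on the metric, so we fix an arbitrary one.

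**4.1. The twisted $L^2$ index theorem.** Let $X$ be a closed spin manifold of even dimension. Let $\varpi$ be a closed real 2-form on $X$ whose lift to $\tilde X$ is $db$.

The chiral Dirac operator twisted by $d+ib$ commutes with the magnetic translations. Their commutant carries the trace
$$\operatorname{tr}T=\operatorname{Tr}(1_{F_X}T1_{F_X}),$$
where $F_X$ is a fundamental domain. With respect to this trace, the index of the operator is
$$\int_X\hat A(X)\,e^{\pm\varpi/2\pi},$$
with a sign that depends on conventions. See [G1, §2.3] and [Ma]. The index is unchanged by a bounded invariant perturbation of order zero.

**4.2. Proposition.** *There is $c>0$ such that*
$$N_\theta([a-\mu,a+\mu])\ge c\,\theta\mu$$
*for all $a\in\mathbf R$, all $\mu>0$ and all small $\theta>0$.*

*Proof.* Write the lift of $\phi$ as $dh$. Apply 4.1 to $X=M\times\mathbf R/\mathbf Z$, with $s$ the last coordinate and
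$$b=\theta\beta+\kappa h\,ds,\qquad \varpi=\theta\omega+\kappa\,\phi\wedge ds,\qquad \kappa=\frac{\mu^2}{16\|\phi\|_\infty}.$$
After a perturbation by the constant $a$, the chiral operator and its adjoint are
$$(D_\theta-a)\pm iK,\qquad K=-i\partial_s+\kappa h.$$
Their index has absolute value $\kappa|p(\theta)|/2\pi$, where
$$p(\theta)=\int_M\hat A(M)\wedge\phi\wedge e^{\pm\theta\omega/2\pi}.$$
This is a polynomial, and $p'(0)\ne0$ by hypothesis. So $|p(\theta)|\ge c_1\theta$ for small $\theta>0$. It follows that the projection $E$ onto the kernel of one of the two operators satisfies
$$\operatorname{tr}E\ge c_2\,\theta\mu^2.\tag{4-1}$$

The commutator $[D_\theta,K]$ is Clifford multiplication by $\kappa\phi$, so its norm is at most $\mu^2/16$. Expanding the square, we find that every $\Psi$ in the range of $E$ satisfies
$$\|(D_\theta-a)\Psi\|^2+\|K\Psi\|^2\le\frac{\mu^2}{16}\|\Psi\|^2.$$
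Let $P=1_{[a-\mu,a+\mu]}(D_\theta)$ and $Q=1_{[-\mu,\mu]}(K)$. Both commute with the magnetic translations of $\tilde X$.

The last inequality shows that $(1-P)\Psi$ and $(1-Q)\Psi$ have norm at most $\|\Psi\|/4$. Hence $\|QP\Psi\|\ge\|\Psi\|/2$, and so
$$\operatorname{tr}E\le4\operatorname{tr}(PQP)=4\operatorname{tr}(QPQ).\tag{4-2}$$

We compute the last trace by Fourier transform in $s$. At frequency $k$, the operator $Q$ is multiplication by the indicator function of $\{|k+\kappa h|\le\mu\}$. Let $\rho(x)$ be the pointwise trace on the diagonal of the smooth kernel of $1_{[a-\mu,a+\mu]}(D_\theta)$ on $\tilde M$. Then
$$\operatorname{tr}(QPQ)=\frac1{2\pi}\int_F\rho(x)\int_{\mathbf R}1_{\{|k+\kappa h(x)|\le\mu\}}\,dk\,dx=\frac\mu\pi\,N_\theta([a-\mu,a+\mu]).$$
Combine this with (4-1) and (4-2). $\square$

**4.3. Proposition.** *For each integer $l\ge1$ there is $C$ such that*
$$N_\theta([a-R^{-1},a+R^{-1}])\le C\Big(N([a-\lambda,a+\lambda])+(R\lambda)^{-l}+\theta^2R^{2q+2}\Big)$$
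*whenever $|a|\le1$, $|\theta|\le1$, $R\ge1$ and $\lambda>0$.*

*Proof.* Choose a smooth even function $w\ge0$, supported in $[-1,1]$, such that
$$\varphi(y)=\int w(s)e^{isy}\,ds$$
is at least $1$ on $[-1,1]$. Put $\varphi_R(y)=\varphi(R(y-a))$. By Lemma 1.3 it suffices to bound $\|\varphi_R(D_\theta)u\|^2$ for a unit spinor $u$ supported in $F$.

Duhamel's formula gives
$$(e^{isD_\theta}-e^{isD})u=i\int_0^se^{i(s-\sigma)D_\theta}(D_\theta-D)e^{i\sigma D}u\,d\sigma.$$
The spinor $e^{i\sigma D}u$ is supported within distance $|\sigma|$ of $F$. So for $|s|\le R$ the right side has norm at most $C|\theta|R^{q+1}$. Integrating against $w$, we obtain
$$\|\varphi_R(D_\theta)u-\varphi_R(D)u\|\le C|\theta|R^{q+1}.$$

On the other hand, (1-1) and the spectral theorem give
$$\|\varphi_R(D)u\|^2\le\|\varphi\|_\infty^2\,N([a-\lambda,a+\lambda])+\sup_{|y|\ge R\lambda}|\varphi(y)|^2.$$
Since $\varphi$ is a Schwartz function, the last term is at most $C(R\lambda)^{-l}$. $\square$

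**4.4. Proof of Theorem B.** Take $\mu=R^{-1}$ in Proposition 4.2 and combine it with Proposition 4.3:
$$\frac{c\,\theta}R\le C\Big(N([a-\lambda,a+\lambda])+(R\lambda)^{-l}+\theta^2R^{2q+2}\Big).$$
Put $R=\lambda^{-1-\eta}$, where $\eta=\varepsilon/(2q+4)$. Fix $l$ so large that $l\eta>2q+4+\varepsilon$.

Now choose $\theta=c_3R^{-2q-3}$, with $c_3>0$ small enough that the last term contributes at most half of the left side. What remains on the left is a positive multiple of
$$R^{-2q-4}=\lambda^{2q+4+\varepsilon}.$$
The term $(R\lambda)^{-l}=\lambda^{l\eta}$ is of smaller order as $\lambda\to0$. The theorem follows. $\square$

**4.5. Corollary.** *Under the hypotheses of Theorem B, every metric satisfies $\alpha_+,\alpha_-\le2q+4$.*

*Proof.* Apply the theorem to the intervals with centres $\pm\lambda/2$ and half-width $\lambda/4$. Then let $\varepsilon\to0$. $\square$

## §5. Three-manifolds

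It remains to check that Sol is the only aspherical case in dimension three to which Theorem B does not apply after passing to a finite covering.

**5.1. Lemma.** *Let $M$ be a closed aspherical manifold whose fundamental group has Dehn function bounded by a polynomial of degree $q\ge1$. Then every class in $H^2(M;\mathbf R)$ has a representative whose lift has a smooth primitive $\beta$ with*
$$|\beta(x)|\le C(1+\operatorname{dist}(x,x_0))^q.$$

*Proof.* Triangulate $M$ and represent the class by a simplicial cocycle $z$. Its lift $\tilde z$ is bounded, and is a coboundary because $\tilde M$ is contractible.

Choose a tree in the 1-skeleton of $\tilde M$ consisting of shortest edge paths from a base vertex to all vertices. Let $y$ be the primitive of $\tilde z$ that vanishes on this tree. An edge $e$ at combinatorial distance $r$ from the base vertex closes up with the tree to a loop of length at most $2r+2$. The number $y(e)$ is the value of $\tilde z$ on any disc filling this loop. So $|y(e)|\le C(1+r)^q$.

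A smooth partition of unity subordinate to the open stars of $M$ defines the Whitney map $\mathcal W$ from cochains to smooth forms. It commutes with the differentials, and it induces the de Rham isomorphism. Its lift to $\tilde M$ is local and uniformly bounded. Take $\omega=\mathcal W(z)$ and $\beta=\mathcal W(y)$. $\square$

**5.2. Proof of Theorem C.** Orientable 3-manifolds are spin. Part (1) is Theorem 2.4 with $a=(1,-1)$.

Suppose now that $M$ is not a Sol manifold. We use two consequences of geometrization; both are surveyed in [AFW].

- The Dehn function of $\pi_1M$ is at most cubic. It is cubic for Nil manifolds. In all other cases the group is automatic [E, Chapter 12], so its Dehn function is at most quadratic.
- Some finite covering $M'$ of $M$ has positive first Betti number. In the hyperbolic case this is due to Agol [Ag].

By Poincaré duality, $M'$ carries a closed 1-form $\phi$ and a closed 2-form $\omega$ with $\int_{M'}\phi\wedge\omega\ne0$. By Lemma 5.1 we may choose $\omega$ so that Theorem B applies with $q=3$.

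Lift any metric on $M$ to $M'$. The two manifolds have the same universal covering, and their spectral densities differ by the degree of $M'\to M$. Corollary 4.5 gives $\alpha_+,\alpha_-\le10$. $\square$

**5.3. Corollary.** *For a closed orientable aspherical 3-manifold $M$, the following are equivalent:*

1. *for some metric, $\alpha_+=\infty$ or $\alpha_-=\infty$;*
2. *for some metric, $N(\lambda)\le Ce^{-c/\lambda}$ near zero;*
3. *$M$ is a Sol manifold.*

*Proof.* Clearly (2) implies (1). Theorem C(2) shows that (1) implies (3), and Theorem C(1) shows that (3) implies (2). $\square$

## References

[Ag] I. Agol, *The virtual Haken conjecture*, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045–1087.

[An] N. Anghel, *On the index of Callias-type operators*, GAFA 3 (1993), 431–438.

[AFW] M. Aschenbrenner, S. Friedl and H. Wilton, *3-Manifold Groups*, European Mathematical Society, 2015.

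[ADS] M. F. Atiyah, H. Donnelly and I. M. Singer, *Eta invariants, signature defects of cusps, and values of L-functions*, Ann. of Math. 118 (1983), 131–177.

[E] D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, *Word Processing in Groups*, Jones and Bartlett, 1992.

[Fa] M. Farber, *Novikov–Shubin signatures, I*, arXiv preprint, March 1999.

[FW] M. Farber and S. Weinberger, *On the zero-in-the-spectrum conjecture*, Ann. of Math. 154 (2001), 139–154.

[G1] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991), 263–292.

[G2] M. Gromov, *Positive curvature, macroscopic dimension, spectral gaps and higher signatures*, in Functional Analysis on the Eve of the 21st Century, Vol. II, Birkhäuser, 1996, 1–213.

[GL] M. Gromov and H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983), 83–196.

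[GS] M. Gromov and M. A. Shubin, *Von Neumann spectra near zero*, GAFA 1 (1991), 375–404.

[L] J. Lott, *The zero-in-the-spectrum question*, Enseign. Math. 42 (1996), 341–376.

[LL] J. Lott and W. Lück, *$L^2$-topological invariants of 3-manifolds*, Invent. Math. 120 (1995), 15–60.

[Ma] V. Mathai, *K-theory of twisted group $C^*$-algebras and positive scalar curvature*, Contemp. Math. 231 (1999), 203–225.

[NS] S. P. Novikov and M. A. Shubin, *Morse inequalities and von Neumann invariants of non-simply connected manifolds*, Uspekhi Mat. Nauk 41 (1986), 222.

[OA] OpenAI, *A torsion-free counterexample to reduced Baum–Connes injectivity*, preprint, September 2026.

[V] N. Th. Varopoulos, *Groups of superpolynomial growth*, in Harmonic Analysis (Sendai, 1990), Springer, 1991, 194–200.

[VW] C. Vafa and E. Witten, *Eigenvalue inequalities for fermions in gauge theories*, Comm. Math. Phys. 95 (1984), 257–276.
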